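# Exponential decay of Neumann–Poincaré eigenvalues from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Kang and Miyanishi proved that the Neumann–Poincaré eigenvalues of an analytic Jordan curve decay exponentially, at every rate below the modified maximal Grauert radius of the curve. We give a two-step proof: reflect the field of a single layer potential, then divide by $\sin nt$ and apply the maximum principle. The proof needs no continuation of the integral kernel, no Fourier series and no Sobolev estimates. A separate supplement uses the same reflection to obtain an explicit bound at the Grauert radius itself.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be the interior of a real-analytic Jordan curve $\Gamma$, with outer unit normal $\nu$ and arc length $\sigma$. The single layer potential and the Neumann–Poincaré operator are

$$
S\varphi(z)=\frac1{2\pi}\int_\Gamma\log|z-\zeta|\,\varphi(\zeta)\,d\sigma(\zeta),\qquad
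K^*\varphi(z)=\frac1{2\pi}\int_\Gamma\frac{(z-\zeta)\cdot\nu(z)}{|z-\zeta|^2}\,\varphi(\zeta)\,d\sigma(\zeta).
$$

Let $\lambda_1,\lambda_2,\dots$ be the nonzero eigenvalues of $K^*$ on the mean-zero space $H_0^{-1/2}(\Gamma)$. We list them with multiplicity, by decreasing modulus, and append zeros if the list is finite. The spectrum is classically symmetric about $0$ [10], so $|\lambda_{2n-1}|=|\lambda_{2n}|$, as in the enumeration of [1].

Put $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $Z_a=\{t\in\mathbb C/2\pi\mathbb Z:|\operatorname{Im}t|<a\}$. Call $(q,a)$ *admissible* if $q:Z_a\to\mathbb C$ is holomorphic, $q|_{\mathbb T}$ is a regular one-to-one parametrization of $\Gamma$, and

$$
q(t)\notin\Gamma\quad\text{for } t\in Z_a\setminus\mathbb T. \tag{G}
$$

This is condition (G) of [1]. It does not require $q$ to be injective on $Z_a$. The *modified maximal Grauert radius* $\epsilon_\Gamma\in(0,\infty]$ is the supremum of $a$ over all admissible pairs. Replacing $q(t)$ by $q(-t)$ if necessary, we always take $q$ counterclockwise.

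**Theorem 1** (Ando–Kang–Miyanishi [1, Theorem 3.1]). *For every $\epsilon<\epsilon_\Gamma$ there is a constant $C$ such that*

$$
|\lambda_{2n-1}|=|\lambda_{2n}|\le Ce^{-n\epsilon}\qquad(n\ge1).
$$

**Previous work.** The only proof of Theorem 1 that I know is the original one. It continues the kernel of $K^*$ analytically, proves a Paley–Wiener lemma for its Fourier coefficients, and estimates finite-rank truncations in $H^{-1/2}$. The survey [3] describes the same proof, and [2] adapts it to elasticity. For curves of finite smoothness, polynomial decay was proved by Miyanishi–Suzuki [9], by Jung–Lim [6] using Grunsky coefficients, and by Fukushima–Kang–Miyanishi [5].

**What is new.** The main contribution is the proof of Theorem 1, at full strength, in Section 3. Section 4 compares it with the original.

Section 5 is not needed for that proof. It shows that

$$
|\lambda_{2n}|\le\frac{\sqrt{1+n\epsilon_\Gamma/2}}{\sinh(n\epsilon_\Gamma)} .
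$$

This bound appears to be new. It partly answers the question, raised in [1], whether one may take $\epsilon=\epsilon_\Gamma$.

## 2. Standard background

We use two textbook facts, valid for every $C^\infty$ Jordan curve (see, for example, [8]).

* **Jump relation.** For smooth $\varphi$, the function $u=S\varphi$ is continuous on $\mathbb C$, harmonic off $\Gamma$, and $C^1$ up to $\Gamma$ from each side. Its exterior $(+)$ and interior $(-)$ normal derivatives are $K^*\varphi\pm\frac12\varphi$.
* **Regularity.** The kernel of $K^*$ is smooth, so eigenfunctions with nonzero eigenvalue are smooth.

We also recall Poincaré's symmetrization (see [7]). Let $X$ be the space of smooth real functions on $\Gamma$ with mean zero. It is invariant under $K^*$, because the interior normal derivative of a harmonic function has mean zero. For $\varphi,\psi\in X$, the potentials $u=S\varphi$ and $v=S\psi$ vanish at infinity, and Green's formula gives

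$$
\int_\Omega\nabla u\cdot\nabla v=\int_\Gamma(K^*\varphi-\tfrac12\varphi)\,v\,d\sigma,\qquad
\int_{\mathbb C\setminus\overline\Omega}\nabla u\cdot\nabla v=-\int_\Gamma(K^*\varphi+\tfrac12\varphi)\,v\,d\sigma .
$$

Adding these identities shows that

$$
\langle\varphi,\psi\rangle:=-\int_\Gamma\varphi\,S\psi\,d\sigma=\int_{\mathbb C}\nabla u\cdot\nabla v \tag{1}
$$

is an inner product on $X$. We write $\|\cdot\|$ for its norm. Subtracting them shows that $K^*$ is symmetric for this inner product.

Thus, if $\lambda_m\ne0$, there are orthonormal eigenfunctions $\varphi_1,\dots,\varphi_m\in X$ for $\lambda_1,\dots,\lambda_m$. On their real span $E_m$,

$$
\|K^*\varphi\|\ge|\lambda_m|\,\|\varphi\|. \tag{2}
$$

## 3. Proof of Theorem 1

We may assume $\epsilon>0$. Fix an admissible pair $(q,a)$ with $a>\epsilon$.

**Step 1: reflect.** Let $\varphi\in X$ and $u=S\varphi$. The function $F=2\,\partial u/\partial z$ is holomorphic off $\Gamma$, and $\int_{\mathbb C}|F|^2=\|\varphi\|^2$ by (1). By (G), the functions

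$$
P(t)=-iq'(t)F(q(t)),\qquad G(t)=\tfrac12\Big(P(t)+\overline{P(\bar t)}\Big)
$$

are holomorphic on $Z_a\setminus\mathbb T$.

The derivative of $u$ along a vector $w\in\mathbb C$ is $\operatorname{Re}(wF)$, and $-iq'=|q'|\nu$ on $\mathbb T$. So, by the jump relation, the boundary values of $P$ on $\mathbb T$ from below $(+)$ and from above $(-)$ are

$$
|q'|\,\big(K^*\varphi\pm\tfrac12\varphi\big)\circ q\;-\;i\,(u\circ q)'.
$$

In $G$, the terms $\pm\frac12\varphi$ cancel, and so do the imaginary parts. Hence $G$ extends continuously across $\mathbb T$. By Morera's theorem it is holomorphic on $Z_a$, and

$$
G=|q'|\,(K^*\varphi)\circ q\quad\text{on }\mathbb T. \tag{3}
$$

By (G), the compact set $q(\partial Z_\epsilon)$ lies at a distance $d>0$ from $\Gamma$. The mean value inequality on discs of radius $d$ gives $|F|^2\le\|\varphi\|^2/(\pi d^2)$ on this set. Therefore

$$
|G|\le A\|\varphi\|\quad\text{on }\partial Z_\epsilon,\qquad\text{where } A=\frac{\max_{\partial Z_\epsilon}|q'|}{\sqrt\pi\,d}. \tag{4}
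$$

**Step 2: divide by $\sin nt$.** Let $n\ge1$ and suppose $\lambda_{2n+1}\neq0$. Since $\dim E_{2n+1}=2n+1$, some $\varphi\in E_{2n+1}$ with $\|\varphi\|=1$ satisfies the $2n$ real linear equations

$$
(K^*\varphi)\big(q(j\pi/n)\big)=0,\qquad j=0,\dots,2n-1 .
$$

By (3), $G$ vanishes at every zero of $\sin nt$. These zeros are simple, so $G(t)/\sin nt$ is holomorphic on $Z_a$. On $\partial Z_\epsilon$ we have $|\sin nt|\ge\sinh n\epsilon$, while $|\sin nt|\le1$ on $\mathbb T$. The maximum principle on the compact cylinder $\overline{Z_\epsilon}$, together with (4), gives

$$
\max_{\mathbb T}|G|\le\frac{A}{\sinh n\epsilon}.
$$

Now (2), (1) and (3) yield

$$
\lambda_{2n+1}^2\le\|K^*\varphi\|^2
=-\frac1{2\pi}\iint_{\mathbb T^2}\log|q(s)-q(t)|\,G(s)G(t)\,ds\,dt
\le\frac{A^2B^2}{\sinh^2 n\epsilon},
$$

where $B^2=\frac1{2\pi}\iint_{\mathbb T^2}\big|\log|q(s)-q(t)|\big|\,ds\,dt<\infty$.

The constants $A$ and $B$ do not depend on $n$, so $|\lambda_{2n+1}|=O(e^{-n\epsilon})$. Shifting $n$ by one changes only the constant. This proves Theorem 1. $\qquad\blacksquare$

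## 4. Comparison with the original proof

Both proofs start from the symmetry of $K^*$ for the inner product (1). The remaining ingredients compare as follows.

| Ingredient in [1] | In Section 3 |
|---|---|
| Continuation of the two-variable kernel, removal of its diagonal singularity, and a uniform bound for it | Reflection of one function of one variable |
| Fourier expansion of the kernel and a Paley–Wiener lemma | The maximum principle |
| Finite-rank approximants and the Weyl–Courant theorem | $2n$ linear equations in $2n+1$ unknowns |
| Equivalence of the energy norm with the $H^{-1/2}$ norm, quoted from the literature | The mean value inequality and integrability of the logarithm |
| Transfer to a periodic Sobolev space, and the Fourier description of its norm | Not needed |
| A weighted tail estimate with an auxiliary exponent | Not needed |

Sobolev estimates disappear because the energy norm is compared only with supremum norms, and each comparison goes in the easy direction. Energy controls the field away from $\Gamma$, and a bounded density has bounded energy.

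The tools themselves are classical. The dimension count is the elementary idea behind the min–max principle. Imposing zeros and dividing them out is the Schwarz lemma argument familiar from the theory of $n$-widths [4]. Holomorphic extensions of individual eigenfunctions, obtained through the kernel, were used in [9] to count their zeros.

## 5. Supplement: the endpoint exponent

Measuring the same function $G$ in $L^2$ gives explicit constants.

**Theorem 2.**

**(a)** *For every analytic Jordan curve $\Gamma$ and every $n\ge1$,*

$$
|\lambda_{2n}|\le\frac{\sqrt{1+n\epsilon_\Gamma/2}}{\sinh(n\epsilon_\Gamma)},
$$

*where the right side means $0$ if $\epsilon_\Gamma=\infty$.*

**(b)** *If $(q,a)$ is admissible and $q$ takes each value at most $N$ times on $Z_a$, then*

$$
\lambda_{2n}^2\le\frac{N\coth(na/2)}{2\sinh(2na)}.
$$

**(c)** *There are curves $\Gamma_n$ with $\epsilon_{\Gamma_n}\ge\log2$ and $|\lambda_{2n}(\Gamma_n)|\sim\frac14\sqrt n\,2^{-n}$ as $n\to\infty$.*

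By (a), the endpoint estimate $|\lambda_{2n}|\le Ce^{-n\epsilon_\Gamma}$ always holds up to a factor $\sqrt n$. By (b), it holds without that factor whenever $\epsilon_\Gamma$ is attained by a parametrization of bounded valence. By (c), the factor cannot be lowered in a bound that is uniform over curves. I do not settle whether it can be removed for every fixed curve.

*Proof.* Fix an admissible pair $(q,a)$ with $a<\infty$, and write $t=x+iy$.

**Counting preimages.** We first prove an annulus version of Littlewood's inequality (compare [11]): for every $z\in\mathbb C$,

$$
\sum_{t\in Z_a,\ q(t)=z}\Big(1-\frac{|\operatorname{Im}t|}a\Big)\le1. \tag{5}
$$

For $z\in\Gamma$ this follows from (G). By (G) and connectedness, $q$ maps the upper half of $Z_a$ into $\Omega$ and the lower half into the exterior.

Let $z\in\Omega$. Let $\Phi$ map $\Omega$ conformally onto the unit disc with $\Phi(z)=0$; it extends analytically across $\Gamma$. The function $f=\Phi\circ q$ satisfies $|f|<1$ for $0<y<a$. On $\mathbb T$ it has modulus $1$ and winding number $1$. Jensen's formula for an annulus gives

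$$
0\ge\frac1{2\pi}\int_{\mathbb T}\log|f(x+iy)|\,dx=-y+\sum_{q(t)=z}(y-\operatorname{Im}t)_+ .
$$

Letting $y\uparrow a$ proves (5). For exterior $z$, use $q(-t)$ and a conformal map of the exterior domain, including $\infty$, onto the disc.

Put $b=a/2$. By (5), $q$ is injective on $Z_b$.

**A lower bound for $\|\varphi\|$.** Let $\varphi\in X$, and take $F,P,G$ from Step 1. Write $G(t)=\sum_k g_ke^{ikt}$. By (3), $g_0=0$ and $g_{-k}=\overline{g_k}$.

We have $|G(t)|^2\le\frac12\big(|P(t)|^2+|P(\bar t)|^2\big)$ and $|P|^2=|q'|^2|F\circ q|^2$. Parseval's identity, the change of variables $z=q(t)$, and (5) give

$$
2\pi\sum_{k\ne0}|g_k|^2\,\frac{\sinh^2ka}{ak^2}
=\int_{Z_a}\Big(1-\frac{|y|}a\Big)|G|^2
\le\int_{\mathbb C}|F|^2=\|\varphi\|^2. \tag{6}
$$

Under the hypothesis of (b), the same computation without the weight gives

$$
2\pi\sum_{k\ne0}|g_k|^2\,\frac{\sinh 2ka}{k}\le N\|\varphi\|^2. \tag{7}
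$$

**An upper bound for $\|K^*\varphi\|$.** For $c\in C^1[0,b]$ and $p(y)=k\tanh(k(b-y))$, we have

$$
|c'|^2+k^2|c|^2=|c'+pc|^2-(p|c|^2)'.
$$

Hence $\int_0^b(|c'|^2+k^2|c|^2)\,dy\ge k\tanh(kb)\,|c(0)|^2$.

Put $\psi=K^*\varphi$ and $V=(S\psi)\circ q=\sum_k c_k(y)e^{ikx}$. Apply the last inequality to each $c_k$ on both sides of $y=0$. Since $q$ is injective on $Z_b$,

$$
\|\psi\|^2\ge\int_{Z_b}|\nabla V|^2\ge4\pi\sum_k k\tanh(kb)\,|c_k(0)|^2 .
$$

On the other hand, (1) and (3) give

$$
\|\psi\|^2=-\int_{\mathbb T}GV\,dx\le2\pi\sum_{k\ne0}|g_k|\,|c_k(0)|.
$$

By Cauchy–Schwarz, these two estimates imply

$$
\|K^*\varphi\|^2\le\pi\sum_{k\ne0}|g_k|^2\,\frac{\coth kb}{k}. \tag{8}
$$

**Proof of (a) and (b).** We may assume $\lambda_{2n}\ne0$. Choose a unit vector $\varphi\in E_{2n}$ with $g_1=\dots=g_{n-1}=0$. This is possible because these are $2n-2$ real linear conditions. Then $g_k=0$ for $|k|<n$.

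Using (2), (8), (6) and the inequality $s\coth s\le1+s$, we get

$$
\lambda_{2n}^2\le\sup_{k\ge n}\frac{(ka/2)\coth(ka/2)}{\sinh^2ka}
\le\sup_{k\ge n}\frac{1+ka/2}{\sinh^2ka}
=\frac{1+na/2}{\sinh^2na}.
$$

The last equality holds because $(1+s/2)/s^2$ and $s/\sinh s$ both decrease for $s>0$. Letting $a\to\epsilon_\Gamma$ through admissible pairs proves (a). Using (7) in place of (6) proves (b).

**Proof of (c).** We use the Grunsky description of the spectrum (see [10] and [6, Section 3]). Suppose that $Q(z)=z+O(1/z)$ maps $|z|>1$ conformally onto the exterior of an analytic Jordan curve, and write

$$
-\log\frac{Q(z)-Q(w)}{z-w}=\sum_{j,k\ge1}\beta_{jk}z^{-j}w^{-k}.
$$

Then $2|\lambda_{2n}|$ is the $n$th singular value of the matrix $(\sqrt{jk}\,\beta_{jk})$.

Take $Q(z)=z+\delta z^{-n}$ with $\delta=2^{-n-1}$. Then

$$
\frac{Q(z)-Q(w)}{z-w}=1-\delta h,\qquad h=\sum_{j=1}^n z^{-j}w^{j-n-1}.
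$$

For $|z|\ge\frac12$ and $|w|\ge1$ we have $|\delta h|<1$. So $Q$ is injective with nonzero derivative on $|z|\ge1$, and $(Q(e^{it}),\log2)$ is admissible for the curve $\Gamma_n=Q(\{|z|=1\})$.

Expand $-\log(1-\delta h)=\sum_{m\ge1}(\delta h)^m/m$. The term $m=1$ contributes an $n\times n$ antidiagonal matrix with entries $\delta\sqrt{j(n+1-j)}$. Its $n$th singular value is $\delta\sqrt n$.

The $m$th term has nonnegative coefficients with sum $(n\delta)^m/m$, supported on $j+k=m(n+1)$, where $\sqrt{jk}\le mn$. It therefore contributes a matrix of norm at most $n(n\delta)^m$. Summing over $m\ge2$ gives

$$
2|\lambda_{2n}(\Gamma_n)|=\delta\sqrt n+O(n^3\delta^2),
$$

which proves (c). $\qquad\blacksquare$
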